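\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Frames, Averages and Many Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
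We determine the average reconstruction error of two-uniform frames, also known
as equiangular tight frames, for an arbitrary number of erasures. If $m$ of the
$n$ coefficients of a vector in dimension $k$ are lost, then the
$\ell^p$-average of the error is asymptotic to the upper edge of Wachter's
MANOVA law. This holds as $k\to\infty$, uniformly in $n$ and $m$, for all
$p=o(\sqrt k)$. No Parseval frame has an asymptotically smaller error, so
two-uniform frames are asymptotically optimal for every number of erasures. The
range of $p$ is best possible. As a consequence, the extreme eigenvalues of
random subframes converge as conjectured by Haikin, Zamir and Gavish. We also
find the best constant in the theorem of Bodmann and Paulsen on exact
optimality for two erasures.
\end{abstract}

\maketitle

\section{Introduction}

A Parseval frame encodes a vector in dimension $k$ by $n\ge k$ coefficients, and
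the redundancy limits the damage when some of them are lost. Two-uniform frames
minimize the worst error caused by one or two such erasures \cite{HP,St}.
Bodmann and Paulsen \cite{BP} introduced the $\ell^p$-average $e_m^p(F)$ of the
error of a frame $F$ over all sets of $m$ erasures. With
$\mu=\sqrt{(n-k)/(k(n-1))}$, they showed that two-uniform frames minimize
$e_2^p$ among uniform frames when $p>2+\sqrt5/\mu$, and that this can fail for
$p=2$. For more erasures they proved, in the real case, that
\begin{equation}\label{eq:BP}
 e_m^p(F)\le e_m^\infty(F)\le \frac kn\bigl(1+(m-1)\mu\bigr),
\end{equation}
and they characterized equality on the right by complete bipartite subgraphs.
For bounded redundancy, \eqref{eq:BP} gives no information once $m$ exceeds a
multiple of $\sqrt n$.

Later work has treated typical erasures with random matrix theory. Tropp's
estimates \cite{Tr} go far beyond $m=\sqrt n$, at the cost of constants and
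logarithmic factors. For $k$ and $m$ proportional to $n$, Haikin, Zamir and
Gavish \cite{HZG} conjectured that the spectrum of a random subset of a
two-uniform frame follows Wachter's MANOVA law \cite{Wa}, and that the extreme
eigenvalues converge to the edges of this law. The limiting distribution was
established by Magsino, Mixon and Parshall \cite{MMP} for conference matrices
and by Kunisky \cite{Ku} in general. The error, however, is the largest
eigenvalue, and its convergence is left open in \cite{Ku} even for Paley frames.
It has also been conjectured that no unit-norm frame has a more compact typical
subframe spectrum than the MANOVA law \cite{HGMZ}; this was verified for the
moments of order at most four in \cite{HZG2}.

In this paper we find the asymptotic value of $e_m^p$ for all two-uniform frames
and prove that it cannot be lowered by any other Parseval frame. For
$a,b\ge0$ let
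\[
 r(a,b)=\begin{cases}\bigl(\sqrt{a(1-b)}+\sqrt{b(1-a)}\bigr)^2&\text{if }a+b\le1,\\
 1&\text{if }a+b>1.\end{cases}
\]
Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main}
 1-10k^{-1/6}\ \le\ \frac{e_m^p(F)}{r(k/n,\,m/n)}\ \le\
 1+C\Bigl(\frac p{\sqrt k}\Bigr)^{c}
\end{equation}
for all $n,k,m$ and $1\le p\le\sqrt k$, where $C,c>0$ are absolute constants. The
upper bound holds for every real or complex two-uniform frame, and the lower
bound holds for every Parseval frame. In contrast with \eqref{eq:BP}, the number
$r(k/n,m/n)$ is less than $1$ for all $m<n-k$. The asymptotic formula and the
asymptotic optimality can both fail when $p$ is a constant multiple of
$\sqrt k$. The convergence of the extreme eigenvalues conjectured in \cite{HZG}
is a corollary of the proof. For two erasures, we also replace the constant
$\sqrt5$ of \cite{BP} by $1.5936\ldots+o(1)$, which is best possible for
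complex frames.

Section~2 contains the notation and the probabilistic tools. In Section~3 we
prove the lower bounds, first for two erasures and then for any number.
Section~4 constructs a matrix martingale that follows the erasures one at a
time. We use it in Section~5 to obtain the upper bound. The examples in
Section~6 show that the ranges of $p$ are sharp.

\section{Preliminaries and Notation}

Vectors are columns, and $\be_1,\dots,\be_n$ is the standard basis. Matrices
carry the operator norm and the semidefinite order. A real frame may be regarded
as a complex one without changing any of the errors below.

\begin{defn}
An {\bf $(n,k)$-frame} is a family $F=\{f_1,\dots,f_n\}$ in $\mathbb R^k$ or
$\mathbb C^k$ with $\sum_if_if_i^*=I$. We always write $a=k/n$. The frame is
{\bf uniform} if $\|f_i\|^2=a$ for all $i$. A uniform frame has {\bf coherence}
at most $\mu$ if $|f_i^*f_j|\le\mu a$ for $i\ne j$. It is {\bf 2-uniform} if
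$|f_i^*f_j|$ is the same for all $i\neq j$.

Erasing the coefficients indexed by $S\subset\{1,\dots,n\}$ produces the
{\bf error operator} $A_S=\sum_{i\in S}f_if_i^*$. Following \cite{BP}, for
$1\le m\le n$ and $1\le p<\infty$ we set
\[
 e_m^p(F)=\Bigl\{\binom nm^{-1}\sum_{|S|=m}\|A_S\|^p\Bigr\}^{1/p},\qquad
 e_m^\infty(F)=\max_{|S|=m}\|A_S\|.
\]
\end{defn}

\begin{facts}\label{facts:frames}
In a uniform frame, $\sum_{j\ne i}|f_i^*f_j|^2=a-a^2$. Thus the mean square of
the numbers $|f_i^*f_j|/a$, $i\ne j$, is
\[
 \mu_{n,k}^2=\frac{n-k}{k(n-1)}\le\frac1k ,
\]
and a 2-uniform frame has coherence $\mu_{n,k}$. If moreover $k\ge2$, the matrices
$f_if_i^*$ have an invertible Grammian, which gives the well-known bound
$n\le k^2$.
\end{facts}

\begin{facts}\label{facts:r}
For $a,b\in[0,1]$,
\[
 r(a,b)=\sin^2\min\{\arcsin\sqrt a+\arcsin\sqrt b,\ \pi/2\},
\]
and $\max\{a,b\}\le r(a,b)\le(\sqrt a+\sqrt b)^2$. The function $r$ is
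nondecreasing in each variable. By its definition, $r(sa,sb)/s$ is
nonincreasing in $s>0$. We use these properties freely.
\end{facts}

Under $\PP_m$, the set $S$ is a uniformly chosen $m$-element subset of
$\{1,\dots,n\}$. Under $\PP^t$, it contains each index independently with
probability $t$.

\begin{facts}
The integer $m$ is a median of the binomial distribution with parameters $n$ and
$m/n$ \cite{JS}. Hence, if a family $\cG$ of sets is closed under taking
subsets, or under taking supersets, then
\begin{equation}\label{eq:median}
 \PP_m(\cG)\le2\,\PP^{m/n}(\cG).
\end{equation}

For a nonempty family $\cG$, let $d(S,\cG)^2$ be the minimum of
$\sum_i\PP(i\in S\triangle S')^2$ over all random sets $S'$ with values in
$\cG$. Talagrand's inequality \cite[Theorem 4.1.1]{Ta} states that
\begin{equation}\label{eq:tal}
 \PP^t(\cG)\,\PP^t\bigl(d(S,\cG)^2\ge L\bigr)\le e^{-L/4}.
\end{equation}

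Finally, let $M_0,\dots,M_N$ be a real supermartingale whose increments are
bounded in modulus by $1/\lambda$. Let $V$ be the sum of the conditional second
moments of the increments. Then
\begin{equation}\label{eq:freedman}
 \PP\bigl(M_N-M_0\ge\lambda V+L/\lambda\bigr)\le e^{-L}.
\end{equation}
This variant of Freedman's inequality \cite{Fr} holds because
$e^x\le1+x+x^2$ for $|x|\le1$, so that
$\E\exp(\lambda(M_N-M_0)-\lambda^2V)\le1$.
\end{facts}

\section{Erasures and Lower Bounds}

We start with two erasures, where optimality is exact. The proof is a tangent
argument of the kind used in linear programming bounds for energy.

\begin{theorem}\label{thm:two}
Suppose that a 2-uniform $(n,k)$-frame exists, $n>k$, and let $\mu=\mu_{n,k}$. If
$p>2$ and
\begin{equation}\label{eq:two}
 (1+\mu)^{p-1}\bigl(1-\tfrac12(p-2)\mu\bigr)<1,
\end{equation}
then the minimizers of $e_2^p$ among uniform $(n,k)$-frames are exactly the
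2-uniform frames.
\end{theorem}

\begin{proof}
For a uniform frame, $\|A_{\{i,j\}}\|=a(1+x_{ij})$ with $x_{ij}=|f_i^*f_j|/a$,
and the mean of $x_{ij}^2$ is $\mu^2$. It therefore suffices to show that
\[
 g(x)=(1+x)^p-(1+\mu)^p-\frac p{2\mu}(1+\mu)^{p-1}(x^2-\mu^2)
\]
is positive for $x\ge0$, $x\ne\mu$. We have $g(\mu)=g'(\mu)=0$ and $g'(0)>0$,
and \eqref{eq:two} says that $g(0)>0$. So $g'$ has a zero $x_1\in(0,\mu)$. Being
strictly convex, $g'$ is negative on $(x_1,\mu)$ and positive outside
$[x_1,\mu]$. The claim follows.
\end{proof}

Condition \eqref{eq:two} holds whenever $p\ge2+2/\mu$, so it includes the range
obtained in \cite{BP}. Let $s_*=1.5936\ldots$ be the positive root of
$e^s(1-s/2)=1$. For each $s>s_*$ and all sufficiently small $\mu$, condition
\eqref{eq:two} holds for all $p\ge s/\mu$. Example~\ref{ex:two} shows that $s_*$
cannot be lowered.

We now allow any number of erasures and any frame. The next lemma says that a
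bound on the error can be much smaller than $r$ only if it is easily destroyed
by one more erasure.

\begin{lemma}\label{lem:cavity}
Let $F$ be an $(n,k)$-frame, $0<t<1$ and $0<y<x\le1$. Put
$\cG=\{S:\|A_S\|\le y\}$,
\[
 \iota_i=\PP^t\bigl(S\cup\{i\}\notin\cG\mid S\in\cG\bigr),\qquad
 a'=a-\frac{x}{n(x-y)}\sum_i\|f_i\|^2\iota_i .
\]
If $a'>0$, then $x\ge r(a',t)$.
\end{lemma}

\begin{proof}
For $S\in\cG$ let $g_i(S)=f_i^*(xI-A_S)^{-1}f_i$, so that
$0\le g_i(S)\le\|f_i\|^2/(x-y)$. Taking the trace of
$I=(xI-A_S)^{-1}(x\sum_if_if_i^*-A_S)$ gives
\begin{equation}\label{eq:trace}
 k=x\sum_{i\notin S}g_i(S)-(1-x)\sum_{i\in S}g_i(S).
\end{equation}
Call a pair $(S,i)$ {\it interior} if $i\notin S$ and $S\cup\{i\}\in\cG$. In this
case $S\in\cG$, $g=g_i(S)<1$, and $g_i(S\cup\{i\})=g/(1-g)$ by the
Sherman--Morrison formula.

Average \eqref{eq:trace} with respect to $\PP^t(\,\cdot\mid\cG)$. For each
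interior pair, combine the $i$-th terms belonging to $S$ and to $S\cup\{i\}$.
This uses up all the negative terms. With $\beta=(1-x)t/(1-t)$, the pair
contributes the weight of $S$ times
\[
 xg-\frac{\beta g}{1-g}=x+\beta-x(1-g)-\frac\beta{1-g}\le(\sqrt x-\sqrt\beta)_+^2 .
\]
Here we used that the left side is nonpositive when $\beta\ge x$. The interior
pairs have total weight
\[
 \sum_i(1-t)\,\frac{\PP^t(S\cup\{i\}\in\cG)}{\PP^t(\cG)}\le n(1-t).
\]
The remaining terms contribute at most $n(a-a')$. Therefore
\[
 \sqrt{a'}\le\sqrt{x(1-t)}-\sqrt{t(1-x)}=\sin\bigl(\arcsin\sqrt x-\arcsin\sqrt t\bigr),
\]
and Facts~\ref{facts:r} give $x\ge r(a',t)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $F$ be an $(n,k)$-frame, $1\le m\le n$, and $r=r(k/n,m/n)$. Then
\[
 e_m^1(F)\ge(1-10k^{-1/6})\,r .
\]
If $F$ is uniform and $0<\ep<1/3$, then also
\[
 \PP_m\bigl(\|A_S\|\le(1-3\ep)r\bigr)\le2e^{-\ep^5k/8}.
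\]
\end{theorem}

\begin{proof}
For the first assertion we take $\ep=2k^{-1/6}$, and we may assume $\ep<1/5$.
If $m<\ep^2k$, then $a\ge r/(1+\ep)^2\ge(1-2\ep)r$. Both assertions are then
clear, because $e_m^1(F)\ge e_1^1(F)=a$, and $\|A_S\|\ge a$ in the uniform case.
So let $m\ge\ep^2k$ and put $b=m/n$. Then $r/b\le4/\ep^2$.

Let $x=(1-2\ep)r$, $y=(1-3\ep)r$, and let $\cG$ be as in the lemma. Write
$\pi(t)=\PP^t(\cG)$ and $L=-\log\pi(b)$. Let $B=\{i:\|f_i\|^2>2r\}$ and
$h=\sum_{i\in B}\|f_i\|^2$. We claim that
\begin{equation}\label{eq:hL}
 h+8L/\ep^3>\ep^2k .
\end{equation}
We may assume $L<\infty$. The Margulis--Russo formula for the derivative of $\pi$
reads $-(\log\pi)'(t)=\sum_i\iota_i/(1-t)$. By the mean value theorem there is a
$t\in((1-\ep)b,b)$ with $\sum_i\iota_i\le L/(\ep b)$. For this $t$,
\[
 \sum_i\|f_i\|^2\iota_i\le h+\frac{2rL}{\ep b}\le h+\frac{8L}{\ep^3}.
\]
If \eqref{eq:hL} failed, we would have $a'\ge(1-\ep)a$, since $x/(x-y)\le1/\ep$.
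The lemma would give $x\ge r((1-\ep)a,(1-\ep)b)\ge(1-\ep)r$, which is false.
This proves \eqref{eq:hL}.

For a uniform frame $h=0$, and the second assertion follows from \eqref{eq:hL}
and \eqref{eq:median}.

Now suppose that $e_m^1(F)<(1-5\ep)r$. If $|S|\ge m$, then $A_S$ is $|S|/m$ times
the average of $A_{S'}$ over the $m$-element subsets $S'$ of $S$. Since
$e_j^1(F)$ increases with $j$ and $m\ge\ep^2k\ge\ep^{-2}$, we obtain
\[
 \E^b\|A_S\|\le e_m^1(F)\,\E^b\max\{1,|S|/m\}\le(1+m^{-1/2})\,e_m^1(F)\le(1-4\ep)r .
\]
Markov's inequality gives $\pi(b)\ge\ep$, so $L\le1/\ep$. It also gives
$\PP^b(S\cap B=\emptyset)\ge1/2$. Hence $\PP^b(S\cap B=\{i\})\ge b/2$ for
$i\in B$, and $r\ge\E^b\|A_S\|\ge bh/2$. Thus $h\le8/\ep^2$. The left side of
\eqref{eq:hL} is now at most $16/\ep^4$, while the right side is $64/\ep^4$, a
contradiction.
\end{proof}

\section{Uniform Frames and Martingales}

To bound $\|A_S\|$ from above we keep a resolvent positive under successive
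rank-one updates, as in the barrier method of Batson, Spielman and Srivastava
\cite{BSS}. The idea of turning a resolvent into a martingale appears, for other
models, in the work of von Soosten and Warzel \cite{SW}. Here we achieve this by
adjusting the weight of each vector slightly, in the spirit of the coherent
potential approximation \cite{So}.

Fix $\theta>0$. In this section $F$ is a uniform $(n,k)$-frame with coherence at
most $\mu$, where $0<\mu\le n^{-\theta}$. We put
\[
 \nu=\theta/20,\qquad \Lambda=\mu n^\nu,
\]
and we let $\eta$ be a parameter with $n^{-\kappa}\le\eta\le1/4$. The letter $C$
denotes constants that depend only on $\theta$, and $X\lesssim Y$ means
$X\le\eta^{-C}Y$. The constant $\kappa=\kappa(\theta)>0$ is chosen last. Since
$n\ge4^{1/\kappa}$, taking $\kappa$ small makes $n$ as large as we need. It also
makes each of the finitely many powers $\eta^{-C}$ below smaller than
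$n^{\nu/2}$.

Let $b$ satisfy $b\ge\eta a$ and $a+b\le1-\eta$, and define
\[
 z=(1-\eta)\sqrt{\frac a{(1-a)b(1-b)}},\qquad
 \sigma^2=z^2b(1-b)=\frac{(1-\eta)^2a}{1-a}.
\]
Then
\begin{equation}\label{eq:param}
 z\le\eta^{-3/2},\qquad bz\le1-\eta,\qquad a/2\le\sigma^2\le a/\eta .
\end{equation}
Let $\Phi$ be the matrix with columns $\varphi_i=f_i/\sqrt a$. These are unit
vectors, and $\Phi\Phi^*=I/a$.

\begin{defn}
Let $\delta_1,\dots,\delta_n$ be Bernoulli variables with mean $b$, and let
$i_1,i_2,\dots$ be uniform in $\{1,\dots,n\}$, all independent. At time $s$ we
know $i_1,\dots,i_s$ and the corresponding $\delta$'s. The set of
{\bf unseen} indices is $U=\{1,\dots,n\}\setminus\{i_1,\dots,i_s\}$.

We define self-adjoint matrices $H$ and $K$ that depend on time. We always write
$H=W+\diag(d_1,\dots,d_n)$, where $W$ has zero diagonal. At time $0$, let
$H=\Phi^*\Phi$ and $K=I_k$. If the next index $i$ has been seen, nothing changes.
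If $i\in U$, put $\zeta=z(\delta_i-b)$ and $w=W\be_i$, and replace
\[
 H\ \text{ by }\ H+\zeta ww^*,\qquad
 K\ \text{ by }\ K+\zeta K\varphi_i\varphi_i^*K .
\]
\end{defn}

Given the past and the index $i\in U$, the variable $\zeta$ has mean zero and
variance $\sigma^2$, and $|\zeta|\le z$. The step adds $\zeta W_{ji}W_{il}$ to
$W_{jl}$ for $j\neq l$, and $\zeta|W_{ji}|^2$ to $d_j$. It does not change the
$i$-th row and column of $H$.

Let $\alpha_j=1$ for $j\in U$ and $\alpha_j=\eta$ otherwise. Put
$\alpha=\diag(\alpha_j)$ and
\[
 y_j=\sigma^2\sum_l\alpha_l|W_{jl}|^2,\qquad Z=\sigma^2\alpha^{1/2}H\alpha^{1/2}.
\]
Let $\tau$ be the first time at which one of the following conditions fails:
\begin{itemize}
\item[i)] $|W_{jl}|\le\Lambda$ for all $j,l$;
\item[ii)] $\|Z\|\le n^\nu$;
\item[iii)] $y_j\le1-\eta$ for all $j$;
\item[iv)] $|d_j-1|\le n^{-\nu}$ for all $j$.
\end{itemize}
They hold at time $0$, when $y_j=(1-\eta)^2$ and $\|Z\|=\sigma^2/a$. Before time
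$\tau$,
\begin{equation}\label{eq:rows}
 \sigma^2\|W\be_j\|^2\le1/\eta,\qquad \sigma^2\|W\|\lesssim n^\nu .
\end{equation}
We run the process for $N=\lceil4n\log(1/\eta)\rceil$ steps. The main point of
the next proof is that each $y_j$ is a supermartingale as long as iii) holds.
This is what dictates the choice of $z$ and leads to the sharp constant.

\begin{lemma}\label{lem:stop}
$\PP(\tau\le N)\le1/8$.
\end{lemma}

\begin{proof}
All processes are stopped at $\tau$. We write $\Delta$ for the increment in a
step that starts before $\tau$, and $\E'$ for the expectation given the past.
Fix an even integer $q\ge4+4/\nu$.

{\it Part 1: condition} i). Let $X=\sum_{j,l}\alpha_j\alpha_l|W_{jl}|^q$. For
complex numbers $u,v$, expanding the power gives
\[
 \E|u+\zeta v|^q\le|u|^q+C\sigma^2\bigl(|u|^{q-2}|v|^2+z^{q-2}|v|^q\bigr).
\]
We apply this with $u=W_{jl}$ and $v=W_{ji}W_{il}$. The weights $\alpha_j$ never
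increase, $z\Lambda\le1$, and
$|W_{jl}|^{q-2}|W_{ji}|^2\le|W_{jl}|^q+|W_{ji}|^q$. Hence
\[
 \E'\Delta X\le\frac{C\sigma^2}n\sum_{i,j,l}\alpha_i\alpha_j\alpha_l|W_{il}|^2
 \bigl(|W_{jl}|^q+|W_{ji}|^q\bigr)\le\frac CnX,
\]
where the last step uses iii). Since $(1+C/n)^N\lesssim1$, we get
$\E X_N\lesssim n^2\mu^q$. If i) fails at time $\tau\le N$, then
$X_N\ge\eta^2\Lambda^q$. This has probability $\lesssim n^{2-q\nu}\le n^{-2}$.

{\it Part 2: condition} ii). A step with $i\in U$ adds $\zeta u_iu_i^*$ to $Z$,
where $u_i=\sigma\alpha^{1/2}W\be_i$ and $\|u_i\|^2=y_i\le1$. It then multiplies
the result on both sides by a diagonal contraction, which cannot increase
$\tr Z^q$.

In the expansion of $\tr(Z+\zeta u_iu_i^*)^q$, the terms linear in $\zeta$ have
mean zero. A term of degree $h\ge2$ is $\zeta^h$ times a product of $h$ factors
$u_i^*Z^{j}u_i$ whose exponents add up to $q-h$. By H\"older's inequality and
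$\|u_i\|\le1$, this product has modulus at most $u_i^*|Z|^{q-h}u_i$. Since
$\E|\zeta|^h\le\sigma^2z^{h-2}$,
\[
 \E'\Delta\tr Z^q\le\frac{C\sigma^2}n\sum_{i\in U}u_i^*(Z^{q-2}+z^{q-2}I)u_i .
\]
For $i\in U$ we have $\sigma u_i=Z\be_i-\sigma^2d_i\be_i$, and so
$\sigma^2\sum_{i\in U}u_iu_i^*\le2Z^2+8\sigma^4I$. Both $z$ and $\sigma^2$ are at
most $\eta^{-2}$. Thus $Y=\tr Z^q+n\eta^{-2q}$ satisfies $\E'\Delta Y\le CY/n$,
and $\E Y_N\lesssim Y_0\lesssim n$. The probability that ii) fails at time
$\tau\le N$ is therefore $\lesssim n^{1-q\nu}\le n^{-2}$.

{\it Part 3: conditions} iii) {\it and} iv). In a step with $i\in U$,
\begin{align*}
 \Delta y_j={}&2\sigma^2\zeta\re\bigl(W_{ji}(W\alpha W)_{ij}\bigr)\\
 &+\zeta^2|W_{ji}|^2\,\sigma^2\sum_{l\ne j}\alpha_l|W_{il}|^2-(1-\eta)\sigma^2|W_{ji}|^2 .
\end{align*}
The last term comes from the change in $\alpha_i$. Consequently,
\[
 \E'\Delta y_j\le\frac{\sigma^2}n\sum_{i\in U}|W_{ji}|^2\bigl(y_i-(1-\eta)\bigr)\le0 .
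\]
By the Cauchy--Schwarz inequality $\sigma^2|(W\alpha W)_{ij}|\le1$, so
$|\Delta y_j|\lesssim\Lambda$. By \eqref{eq:rows}, the first term of
$\Delta y_j$ has conditional second moment at most
\[
 \frac{4\Lambda^2\sigma^6}n\|W\alpha W\be_j\|^2
 \le\frac{4\Lambda^2}n(\sigma^2\|W\|)^2\,\sigma^2\|W\be_j\|^2
 \lesssim\frac{\Lambda^2n^{2\nu}}n .
\]
The other two terms have conditional second moments
$\lesssim n^{-1}\sigma^2\sum_i|W_{ji}|^4\lesssim\Lambda^2/n$. The same is true of
the martingale increment $\Delta d_j=\zeta|W_{ji}|^2$.

Each of the $3n$ supermartingales $y_j$, $d_j$, $-d_j$ thus has increments
$\lesssim\Lambda$ in modulus, and $V\lesssim\Lambda^2n^{2\nu}$. Apply
\eqref{eq:freedman} with $\lambda=1/(\Lambda n^\nu)$ and $L=2\log n$. Except with
probability $3/n$, each of them increases between times $0$ and $N$ by
$\lesssim\Lambda n^\nu\log n\le n^{-18\nu}\log n$. This increase is smaller than
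both $n^{-\nu}$ and $(1-\eta)-(1-\eta)^2$, so iii) and iv) hold at time
$\min\{\tau,N\}$. Adding the three failure probabilities proves the lemma.
\end{proof}

Next we relate $H$ to $K$. For $j\notin U$, let $\xi_j=z(\delta_j-b)$, and let
$\hat d_j$ be the value of $d_j$ just before $j$ was first drawn. For $j\in U$,
let $\xi_j=0$ and $\hat d_j=1$. Put
\[
 \gamma_j=1+\xi_j\hat d_j,\qquad \omega_j=\xi_j/\gamma_j .
\]
By \eqref{eq:param}, $1+\xi_j\ge\eta$. So before time $\tau$ we have
$\eta/2\le\gamma_j\lesssim1$.

\begin{lemma}\label{lem:K}
Before time $\tau$, the matrix $K$ is positive definite,
$K^{-1}=I-\sum_j\omega_j\varphi_j\varphi_j^*$, and
\begin{equation}\label{eq:KW}
 \varphi_j^*K\varphi_l=\gamma_j\gamma_lW_{jl}\quad(j\ne l),\qquad
 \varphi_j^*K\varphi_j=\gamma_j\hat d_j+\gamma_j^2(d_j-\hat d_j).
\end{equation}
Moreover, every unit vector $u$ with $|\supp u|\le1/\mu$ satisfies
\begin{equation}\label{eq:Wu}
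 \sigma\|Wu\|\lesssim n^\nu .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on time. Consider a step with $i\in U$. Before it,
$\gamma_i=1$ and $\varphi_i^*K\varphi_i=d_i$. For $j,l\ne i$, the step adds
$\zeta\gamma_j\gamma_lW_{ji}W_{il}$ to $\varphi_j^*K\varphi_l$. It multiplies
$K\varphi_i$ by $1+\zeta d_i$, which is the new value of $\gamma_i$. This proves
\eqref{eq:KW}. Since $1+\zeta d_i>0$, the new $K$ is positive definite, and its
inverse is $K^{-1}-\zeta(1+\zeta d_i)^{-1}\varphi_i\varphi_i^*$.

Let $\Gamma=\diag(\gamma_j)$. By \eqref{eq:KW}, the matrices $W$ and
$\Gamma^{-1}\Phi^*K\Phi\Gamma^{-1}$ differ by a diagonal matrix of norm
$\lesssim1$. So $\|K\|=a\|\Phi^*K\Phi\|\lesssim n^\nu$ by \eqref{eq:param} and
\eqref{eq:rows}. If $|\supp u|\le1/\mu$, the coherence bound gives
$\|\Phi\Gamma^{-1}u\|^2\le2\|\Gamma^{-1}u\|^2$. Together with
$\sigma\|\Phi^*\|=\sigma/\sqrt a\lesssim1$, this yields \eqref{eq:Wu}.
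\end{proof}

Condition i) controls the blocks of $W$ only up to size $1/\Lambda$. For the
sharp range of $p$ we need blocks of size comparable to $1/\mu$. We reach them
with Maurey's sampling argument, which Rudelson and Vershynin \cite{RV} used in
a related setting.

\begin{lemma}\label{lem:sparse}
With probability at least $3/4$, we have $\tau>N$, and at time $N$
\[
 u^*Wu\le\mu\,|\supp u|+\eta^{-C}n^{-\nu}
\]
for all unit vectors $u$ with $|\supp u|\le1/\mu$.
\end{lemma}

\begin{proof}
In this proof, subscripts on $H$ and $W$ indicate time. Let $\ell=\sqrt{2/\mu}$
and $h=\lceil\mu^{-1/2}\rceil$. Let $\mathcal A$ consist of $0$ and the vectors
$\pm\be_j$, $\pm\sqrt{-1}\,\be_j$. Let $\cN$ be the set of vectors
$(\ell/h)(x_1+\dots+x_h)$ with $x_1,\dots,x_h\in\mathcal A$, so that
$|\cN|\le(4n+1)^h$.

For $v,v'\in\cN$, the process $\re v^*Hv'$, stopped at $\tau$, is a martingale.
Its increments are at most $z\ell^2\Lambda^2\lesssim\mu n^{2\nu}$ in modulus.
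Since $\mu^{1/4}\le n^{-5\nu}$, we may apply \eqref{eq:freedman} with
$\lambda=\mu^{-3/4}$ and $L=3h\log(4n+1)$. By a union bound and
Lemma~\ref{lem:stop}, with probability at least $3/4$ we have $\tau>N$ and
\begin{equation}\label{eq:net}
\begin{split}
 \re v^*(H_N-H_0)v'\le{}&\mu^{-3/4}\,\frac{\sigma^2}n\sum_{s<N}\sum_i
 |v^*W_s\be_i|^2|v'^*W_s\be_i|^2\\
 &+C\mu^{1/4}\log n
\end{split}
\end{equation}
for all $v,v'\in\cN$. Fix such an outcome.

Let $u$ be as in the statement. Then $\sum_j(|\re u_j|+|\im u_j|)\le\ell$, so
there is a random vector $x\in\mathcal A$ with $\ell\,\E x=u$. Form independent
vectors $v,v'\in\cN$ from $2h$ independent copies of $x$. For $W=W_s$ with $s<N$,
\[
 \E|v^*W\be_i|^2\le g_i+g_i',\quad\text{where}\quad
 g_i=|u^*W\be_i|^2,\quad g_i'=\frac{\ell^2}h\,\E|x^*W\be_i|^2 .
\]
By i), $g_i\le\ell^2\Lambda^2$ and $g_i'\le\ell^2\Lambda^2/h$. By \eqref{eq:Wu}
and \eqref{eq:rows}, $\sigma^2\sum_ig_i\lesssim n^{2\nu}$ and
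$\sigma^2\sum_ig_i'\lesssim\ell^2/h$. Hence
\[
 \sigma^2\sum_i(g_i+g_i')^2\lesssim\ell^2\Lambda^2\bigl(n^{2\nu}+\ell^2/h^2\bigr)
 \lesssim\mu n^{4\nu}.
\]
Averaging \eqref{eq:net} over $v$ and $v'$ now gives
$u^*(H_N-H_0)u\lesssim\mu^{1/4}n^{4\nu}\le n^{-\nu}$. The lemma follows from iv)
and $u^*W_0u\le\mu|\supp u|$.
\end{proof}

\section{Two-Uniform Frames and Error Bounds}

We first show that a typical set of erasures has nearly the smallest possible
error, even after an adversary has added further erasures.

\begin{proposition}\label{prop:robust}
For each $\theta>0$ there are $\kappa,C_0>0$ with the following property. Let $F$
be a uniform $(n,k)$-frame with coherence at most $\mu$, $0<\mu\le n^{-\theta}$.
Let $n^{-\kappa}\le\eta\le1/4$ and $0<t\le1$. Then the family $\cG$ of sets $S$
such that
\[
 \|A_{S\cup T}\|\le(1+C_0\sqrt\eta\,)\,r(a,t)\quad\text{whenever }|T|\le\eta^{C_0}/\mu
\]
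satisfies $\PP^t(\cG)\ge1/2$.
\end{proposition}

\begin{proof}
Let $b=\max\{t,\eta a\}/(1-\eta)$. By Facts~\ref{facts:r},
\[
 r(a,b)\le\frac{(1+\sqrt\eta)^2}{1-\eta}\,r(a,t),
\]
so it is enough to obtain the bound $(1+C\eta)r(a,b)$. If $a+b>1-\eta$, then
$r(a,b)\ge1-\eta$, and this bound holds for all sets. Otherwise we run the
process of Section~4. Assume that the event in Lemma~\ref{lem:sparse} occurs,
and let $S=\{j\notin U:\delta_j=1\}$ at time $N$. We show that $S\in\cG$.

Put
\[
 \omega_+=\frac{z(1-b)}{1+z(1-b)},\qquad\omega_-=\frac{zb}{1-zb}.
\]
By iv), $\omega_j\ge(1-\eta)\omega_+$ for $j\in S$, and
$\omega_j\ge-(1+\eta)\omega_-$ for all $j$. Let $|T|\le\eta^{C_0}/\mu$. We may
assume that $T$ is disjoint from $S$. For $j\in T$ put
$\rho_j=\omega_+-\omega_j$, so that $0<\rho_j\lesssim1$, and consider the matrix
\[
 G=\bigl(\sqrt{\rho_j\rho_l}\,\varphi_j^*K\varphi_l\bigr)_{j,l\in T}.
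\]
By \eqref{eq:KW} and iv), its $j$-th diagonal entry differs by
$\lesssim n^{-\nu}$ from
\[
 \omega_+(1+\xi_j)-\xi_j=1-\frac{1+\xi_j}{1+z(1-b)}\le1-\eta^3 .
\]
By \eqref{eq:KW} and Lemma~\ref{lem:sparse}, its off-diagonal part is at most
$\eta^{-C}(\mu|T|+n^{-\nu})I$. So $G\le I$ if $C_0$ is large enough and $\kappa$
is small enough. Equivalently,
$\sum_{j\in T}\rho_j\varphi_j\varphi_j^*\le K^{-1}$. By Lemma~\ref{lem:K}, this says
\[
 \sum_{j\notin T}\omega_j\varphi_j\varphi_j^*+\omega_+\sum_{j\in T}\varphi_j\varphi_j^*\le I .
\]
Add $(1+\eta)\omega_-\sum_j\varphi_j\varphi_j^*=(1+\eta)\omega_-I/a$ to both
sides. All coefficients on the left become nonnegative, and those on $S\cup T$
are at least $(1-\eta)(\omega_++\omega_-)$. Therefore
\[
 \|A_{S\cup T}\|\le\frac{1+\eta}{1-\eta}\cdot\frac{a+\omega_-}{\omega_++\omega_-}.
\]
With $R=\sqrt{ab(1-a)(1-b)}$, a direct computation gives
\begin{align*}
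 \frac{a+\omega_-}{\omega_++\omega_-}
 &=a(1-b)+b(1-a)+\frac az+z(1-a)b(1-b)\\
 &=a(1-b)+b(1-a)+\frac R{1-\eta}+(1-\eta)R\ \le\ \frac{r(a,b)}{1-\eta}.
\end{align*}
Thus $S\in\cG$ with probability at least $3/4$.

It remains to pass to $\PP^t$. Let $N'$ be an independent Poisson variable with
mean $n\log(1/\eta)$. At time $N'$, the indices have been seen independently,
each with probability $1-\eta$. So the set $\{j\notin U:\delta_j=1\}$ at that
time has law $\PP^{(1-\eta)b}$. By Markov's inequality, $N'\le N$ with
probability at least $3/4$, and then this set is contained in $S$. Since $\cG$
is closed under taking subsets and $t\le(1-\eta)b$, we conclude that
$\PP^t(\cG)\ge1/2$.
\end{proof}

Talagrand's inequality turns this robustness into an exponential tail.

\begin{theorem}\label{thm:tail}
For each $\theta>0$ there are $\kappa_1,C_1>0$ with the following property. Let
$F$ be a uniform $(n,k)$-frame with coherence at most $\mu$,
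$0<\mu\le n^{-\theta}$. Then for $1\le m\le n$, $n^{-\kappa_1}\le\ep\le1/2$, and
every integer $J\ge1$,
\[
 \PP_m\bigl(\|A_S\|>J(1+\ep)\,r(k/n,m/n)\bigr)\le4\exp\bigl(-\ep^{C_1}J/\mu\bigr).
\]
\end{theorem}

\begin{proof}
Take $t=m/n$, and let $\eta$ and $\cG$ be as in the proposition. Write
$y=(1+C_0\sqrt\eta)r(a,t)$ and $h=\lfloor\eta^{C_0}/\mu\rfloor$. After decreasing
$\kappa$, we have $h\ge\eta^{C_0}/(2\mu)$.

Fix a set $S$ with $d(S,\cG)^2\le\eta^2Jh$, and let $S'$ be a random member of
$\cG$ that attains this distance. The set
$T=\{i\in S:\PP(i\notin S')>\eta\}$ has at most $Jh$ elements. Split it into sets
$T_1,\dots,T_J$ of size at most $h$. Each $i\in S$ lies in $S'\cup T$ with
probability at least $1-\eta$, so
\[
 (1-\eta)A_S\le\E A_{S'\cup T}\le\sum_{j=1}^J\E A_{S'\cup T_j}\le JyI .
\]
By \eqref{eq:tal} and \eqref{eq:median},
\[
 \PP_m\bigl(\|A_S\|>Jy/(1-\eta)\bigr)\le4\exp\bigl(-\eta^{C_0+2}J/(8\mu)\bigr).
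\]
Finally, choose $\eta=\ep^{C}$, with $C\ge2$ so large that
$(1+C_0\sqrt\eta)/(1-\eta)\le1+\ep$ for all $\ep\le1/2$, and put
$\kappa_1=\kappa/C$.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that every real or complex 2-uniform
$(n,k)$-frame $F$ satisfies
\[
 (1-10k^{-1/6})\,r\Bigl(\frac kn,\frac mn\Bigr)\le e_m^p(F)\le
 \Bigl(1+C\Bigl(\frac p{\sqrt k}\Bigr)^c\Bigr)\,r\Bigl(\frac kn,\frac mn\Bigr)
\]
for all $1\le m\le n$ and $1\le p\le\sqrt k$. The lower bound holds for every
$(n,k)$-frame and every $p\ge1$.
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:lower} and $e_m^p\ge e_m^1$. Write
$r=r(k/n,m/n)$. If $k=1$, then $e_m^p(F)=m/n\le r$. If $k\ge2$, then by
Facts~\ref{facts:frames} we may apply Theorem~\ref{thm:tail} with $\mu=k^{-1/2}$
and $\theta=1/4$. Since $e_m^p(F)\le1\le nr$, bounded values of $n$ are covered
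by enlarging $C$. So we assume $n^{-\kappa_1}\le1/2$.

Let $s=p/\sqrt k$, so that $n^{-1/2}\le s\le1$. For
$n^{-\kappa_1}\le\ep\le1/2$, the variable $X=\|A_S\|/((1+\ep)r)$ satisfies
$X\le1+\sum_{J\ge1}\mathbf 1_{\{X>J\}}$. Minkowski's inequality gives
\[
 \frac{e_m^p(F)}{(1+\ep)r}\le1+4\sum_{J\ge1}\exp(-\ep^{C_1}J/s)\le1+4s\ep^{-C_1}.
\]
Take $c=\min\{2\kappa_1,1/(C_1+1)\}$ and $\ep=\min\{s^c,1/2\}$. This $\ep$ is
admissible, and $s\ep^{-C_1}\le2^{C_1}s^c$. The upper bound follows.
\end{proof}

\begin{corollary}\label{cor:opt}
Let $k\to\infty$ along a sequence of 2-uniform $(n,k)$-frames $F$, with $m$
arbitrary and $1\le p=o(\sqrt k)$. Then
\[
 e_m^p(F)\sim r(k/n,m/n)\sim\min_{F'}e_m^p(F'),
\]
where the minimum is taken over all $(n,k)$-frames.
\end{corollary}

The next corollary proves the assertions about extreme eigenvalues in hypotheses
H1 and H2 of \cite{HZG} for all 2-uniform frames, and more generally for uniform
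frames of polynomially small coherence. For these frames it also answers the
second and fifth open problems in \cite{Ku}.

\begin{corollary}
Let $n\to\infty$ along a sequence of uniform $(n,k)$-frames with coherence at
most $n^{-\theta}$, for a fixed $\theta>0$. Suppose that $k/n\to a_0$ and
$m/n\to b_0$, with $a_0,b_0\in(0,1)$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the
eigenvalues of $A_S$, where $S$ has law $\PP_m$. Then, almost surely,
\[
 \lambda_1\to r(a_0,b_0),\qquad
 \lambda_{\min\{m,k\}}\to\bigl(\sqrt{a_0(1-b_0)}-\sqrt{b_0(1-a_0)}\bigr)^2 .
\]
\end{corollary}

\begin{proof}
The first limit follows from Theorems~\ref{thm:lower} and~\ref{thm:tail} and the
Borel--Cantelli lemma. Along the terms with $m\ge k$, we have
$\lambda_k=1-\|A_{S^c}\|\to1-r(a_0,1-b_0)$. For $m<k$, let $P=(f_i^*f_j)$. Then
$1-\lambda_m$ is the norm of the compression of $I-P$ to $S$. The matrix $I-P$ is
the Grammian of a uniform $(n,n-k)$-frame whose coherence is eventually at most
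$n^{-\theta/2}$. So along these terms $\lambda_m\to1-r(1-a_0,b_0)$. In both cases
the limit is $\sin^2(\arcsin\sqrt{a_0}-\arcsin\sqrt{b_0})$, as claimed.
\end{proof}

\section{Sharpness for Concrete Frames}

The complete bipartite subgraphs that give equality in \eqref{eq:BP} also mark
the end of the range of $p$ in Corollary~\ref{cor:opt}.

\begin{example}{\it Graph Hadamards.}
Let $n=4^d$. Index rows and columns by pairs
$(x,y)\in\mathbb F_2^d\times\mathbb F_2^d$, and let $H$ have entries
$(-1)^{x\cdot y'+x'\cdot y}$. This matrix is symmetric, has unit diagonal, and
satisfies $H^2=nI$. So $P=\frac12(I+H/\sqrt n)$ is the Grammian of a real
2-uniform frame $F$ with $k=(n+\sqrt n)/2$. On the set $T=\{(x,0)\}$, which has
$\sqrt n$ elements, all entries of $H$ equal $1$. Hence $\|A_T\|=1$.

Take $m=n/4$. Then $r(k/n,m/n)\to(2+\sqrt3)/4<0.94$, while for large $n$
\[
 \PP_m(\|A_S\|=1)\ge\PP_m(T\subset S)\ge5^{-\sqrt n}.
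\]
Thus the order $1/\mu$ of the exponent in Theorem~\ref{thm:tail} cannot be
improved. For $p=100\sqrt n$ we get $e_m^p(F)\ge5^{-1/100}>0.98$, so the
asymptotic formula fails for some $p=O(\sqrt k)$.

Asymptotic optimality fails there as well. Let $F'$ consist of the rows of the
first $k$ columns of a Haar-distributed matrix in $SO(n)$. For fixed $S$, the
error $\|A_S\|$ of $F'$ tends to $(2+\sqrt3)/4$ in probability \cite{Jo}. Its
square root is a 1-Lipschitz function of the matrix. Concentration of measure on
$SO(n)$ \cite{Le} therefore gives $\PP(\|A_S\|>0.95)\le e^{-c'n}$ for some $c'>0$
and large $n$. So the mean of $e_m^p(F')^p$ is at most $0.95^p+e^{-c'n}$, and
some real $(n,k)$-frame $F'$ has $e_m^p(F')<0.96$.
\end{example}

We close with the constant $s_*$ for two erasures.

\begin{example}\label{ex:two}{\it Complex conference matrices.}
Let $Q_1=(0)$, and use the standard doubling construction
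\[
 Q_{2n}=\begin{pmatrix}Q_n&Q_n+\sqrt{-1}\,I\\Q_n-\sqrt{-1}\,I&-Q_n\end{pmatrix}.
\]
For $n=2^d$, the matrix $Q_n$ is self-adjoint, has zero diagonal and unimodular
entries elsewhere, and satisfies $Q_n^2=(n-1)I$. For $n\ge4$ put
\[
 Q'=Q_{n/2}\otimes\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
 \mu=(n-1)^{-1/2},\qquad\mu'=(n-2)^{-1/2}.
\]
Then $\frac12(I+\mu Q_n)$ is the Grammian of a 2-uniform $(n,n/2)$-frame $F$, and
$\frac12(I+\mu'Q')$ is the Grammian of a uniform $(n,n/2)$-frame $F'$. With
$\chi(x)=((1+x)^p-1)/x^2$, we have
\[
 \bigl(2e_2^p(F)\bigr)^p=1+\mu^2\chi(\mu),\qquad
 \bigl(2e_2^p(F')\bigr)^p=1+\mu^2\chi(\mu').
\]
Let $p=s/\mu$ with $0<s<s_*$ fixed. As $n\to\infty$,
\[
 \tfrac12x^3\chi'(x)=1-(1+x)^{p-1}\bigl(1-\tfrac12(p-2)x\bigr)\to1-e^s(1-s/2)<0
\]
uniformly for $x\in[\mu,\mu']$. Hence $e_2^p(F')<e_2^p(F)$ for large $n$.
\end{example}

\begin{prob}
We have not determined the optimal rates of convergence in \eqref{eq:main}. When
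$k$ and $m$ are proportional to $n$ and $k+m$ stays below a fixed fraction of
$n$, the error of a Haar-distributed frame has Tracy--Widom fluctuations of order
$n^{-2/3}$ \cite{Jo}. Is the same true for every sequence of 2-uniform frames?
\end{prob}

\end{document}
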